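\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The exact resolution limit for ranking influential stocks with conserved networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conserved network keeps the pairs of stocks whose correlation is significant in every moving window of a market stage, and its centralities rank the stocks by influence. We determine how weak the conserved correlations can be before this ranking is lost. For $N$ stocks with Gaussian returns and windows of $M\gg\ln N$ days, the limit is $(2+\sqrt{2+2\gamma})\sqrt{\ln N/M}$, where $\gamma=\min(1,\ln M/\ln N)$. No sparsity or factor structure is assumed. Above the limit, a new variant of the Bonferroni construction recovers the whole network and hence every centrality ranking. Below it, no method recovers even the degree ranking in all markets. Thresholding the correlations requires the larger constant $4$, however the thresholds are tuned. When $M=N^{o(1)}$ the new constant is $2+\sqrt2$, which shortens the required windows by $27\%$. The gain comes from the positive semidefiniteness of correlation matrices alone.
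\end{abstract}

\section{Introduction}

A stock market has many interacting components, and its state changes too quickly for long records of any one state to accumulate. A correlation matrix with hundreds of rows must often be estimated from a few months of returns. Any statement about which stocks matter most therefore depends on how much of this matrix can be resolved.

Random matrix theory addresses this question for the spectrum~\cite{laloux}. Network methods address it pair by pair, through spanning trees~\cite{mantegna}, fixed thresholds~\cite{boginski} or significance tests~\cite{xu17}. Xu, Qin, Song and Zhang~\cite{source} added persistence in time. They test every pair in every moving window with a Bonferroni correction, intersect the resulting graphs over a market stage, and rank the stocks by combining four centralities of this \emph{conserved network}. The leading stocks trace the course of the 2008 crisis. Their evidence is empirical, and it leaves open when the ranking is correct and whether another construction could do better.

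Two lines of theory bear on these questions. The first concerns errors in a network. Hero and Rajaratnam~\cite{hero} counted chance correlations that persist across independent samples, and Li, Bai and Wu~\cite{li} controlled false discoveries for time-varying correlations. Shen and Kolaczyk~\cite{shen} studied when the nodes of highest degree survive random flips of edges. The second concerns exact recovery of a zero pattern. The sharpest guarantee we know that covers dense correlation matrices is due to Cai and Liu~\cite{cailiu}. For Gaussian data with $\ln N=o(M^{1/3})$, their thresholding estimator succeeds if all nonzero correlations exceed $(4+\varepsilon)\sqrt{\ln N/M}$ in modulus. They also show that its threshold cannot be lowered. For mean vectors, sharp recovery boundaries are known, and they improve as the vector becomes sparser~\cite{butucea,gao}. Stock networks, however, need not be sparse. One conserved network in~\cite{source} contains more than a quarter of all pairs.

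Here we find the exact limit for conserved networks of any density, and a construction that attains it. The constant $4$ is replaced by $2+\sqrt{2+2\gamma}$, which is smaller whenever $M\le N^{1-\delta}$ for a fixed $\delta>0$. The idea is that a positive semidefinite matrix has a predictable zero pattern. If the pairs are revealed one at a time, a forecaster can guess all but about $NM$ of the edges and non-edges. We let such a forecast choose the significance level of each test, and we prove a matching lower bound for all methods. A single window is a special case, so the result also gives the sharp constant for support recovery of a general Gaussian correlation matrix. To our knowledge it is new in that case too.

\section{Methodology}

Section~\ref{sn} fixes the model and the test. Section~\ref{cn} defines the network to be recovered, and Section~\ref{cm} the rankings derived from it. Section~\ref{gc} gives the new construction. Section~\ref{fc} supplies the forecasters that it needs.

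\subsection{Stock networks}\label{sn}

A stage consists of $T=M+(K-1)\Delta M$ days, covered by $K$ windows of width $M\ge4$ and step $1\le\Delta M\le M$. Put $L=\lfloor T/M\rfloor\le K$. The return vectors $r(1),\dots,r(T)\in\mathbb R^N$ are independent and Gaussian. Each stock has an unknown mean and an unknown positive variance, both constant over the stage. The correlation matrix $C(\tau)$ of day $\tau$ may change from day to day.

There are $n=N(N-1)/2$ pairs $e=\{i,j\}$. Let $w_e^{(k)}$ be the Pearson correlation of $e$ in window $k$, and let
\[
z_e=\min_{1\le k\le K}\artanh|w_e^{(k)}|.
\]
If the two stocks are uncorrelated throughout a window, their Pearson correlation $w$ has density proportional to $(1-w^2)^{(M-4)/2}$. Under this law put
\[
\psi(x)=\Prob(|w|>\tanh x),\qquad x\ge0 .
\]
This is the two-sided $p$-value of the usual $t$-test. The construction of~\cite{source} at level $\alpha$ keeps $e$ exactly when $\psi(z_e)<\alpha/n$.

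\subsection{Conserved networks}\label{cn}

Fix $0<\rho<1$. A pair $e=\{i,j\}$ has the label
\[
y_e=\begin{cases}
+1&\text{if } C_{ij}(\tau)\ge\rho \text{ on every day},\\
-1&\text{if } C_{ij}(\tau)\le-\rho \text{ on every day},\\
0&\text{if } C_{ij}(\tau)=0 \text{ throughout at least one window}.
\end{cases}
\]
We call the pair \emph{conserved} in the first two cases and \emph{broken} in the third. A broken pair may be strongly correlated on all other days. Let $\cM(\rho)$ be the class of markets in which every pair has one of these labels. The class grows as $\rho$ decreases. The true conserved network $G^*$ consists of the conserved pairs, whose number and arrangement are unrestricted. For $K=1$ and constant $C$, this is the usual minimum-signal condition for support recovery.

\subsection{Centrality measures and rankings}\label{cm}

A \emph{ranking} is an ordered partition of the stocks into classes of ties. Xu et al.~\cite{source} use degree, eigenvector, closeness and betweenness centrality. If a stock has sorted rank ratios $0<q_1\le\dots\le q_4\le1$, with larger ratios meaning more central, its influence is
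\[
Q=\Prob\bigl(U_{(1)}\le q_1,\dots,U_{(4)}\le q_4\bigr),
\]
where the $U_{(i)}$ are the order statistics of four independent uniform variables on $[0,1]$. We give equal ranks to equal centralities and assign distance $N$ to unreachable stocks. Recovering $G^*$ recovers all four centralities, the $Q$ ranking and every list of top stocks.

An isolated stock has the smallest possible value of each centrality, and any other stock has a larger degree. Since $Q$ is strictly increasing in the rank ratios, the isolated stocks, if there are any, form exactly the last class of the $Q$ ranking.

\subsection{Guided Bonferroni correction}\label{gc}

List the pairs in a fixed order. A \emph{forecaster} is a deterministic rule that reads the labels of the earlier pairs and declares the next pair present or absent. It makes a mistake if it declares a broken pair present or a conserved pair absent. Suppose that it makes at most $d$ mistakes when it reads the true labels, where $1\le d\le n$. Define $a\le b$ by
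\begin{equation}\label{ab}
\psi(a)=\alpha/d,\qquad \psi(b)=\alpha/n .
\end{equation}
The \emph{guided construction} visits the pairs in order and treats each pair $e$ as follows.
\begin{enumerate}
\item Give the forecaster the labels estimated so far.
\item Set $t_e=a$ if it declares $e$ present, and $t_e=b$ otherwise.
\item Set $\hat y_e=\operatorname{sign}w_e^{(1)}$ if $z_e>t_e$, and $\hat y_e=0$ otherwise.
\end{enumerate}
The output is $\hat G=\{e:\hat y_e\ne0\}$. It always contains the network of~\cite{source} at the same $\alpha$, and the two coincide when $d=n$. Unequal test levels are familiar from weighted multiple testing~\cite{genovese}. Here they are chosen from the same data that are being tested.

\subsection{Forecasters}\label{fc}

We start with a learner for labels in $\{0,1\}$. It is a form of the matrix exponentiated gradient method~\cite{tsuda}. Mistake bounds of this type are due to Herbster, Pasteris and Pontil~\cite{herbster}, and we include a short proof of the version we need. Throughout, $J$ is the all-ones matrix.

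Fix $0<\delta\le1$ and put $\eta=\delta/3$. The learner stores a symmetric matrix $S$ and a diagonal matrix $D$, both initially zero. Let
\[
W_\pm=\exp(\pm\eta S-\eta^2D/2).
\]
It predicts $1$ for the pair $\{i,j\}$ if $(W_+)_{ij}>(W_-)_{ij}$, and $0$ otherwise. It updates only after a mistake. It then adds $1$ to $D_{ii}$ and $D_{jj}$, and adds $u$ to $S_{ij}$ and $S_{ji}$, where $u=1$ if the label was $1$ and $u=-1$ if it was $0$.

\begin{lemma}\label{learn}
Suppose that $\Gamma$ or $-\Gamma$ is a correlation matrix. Suppose also that every mistaken pair has either label $1$ and $\Gamma_{ij}\ge\delta$, or label $0$ and $\Gamma_{ij}\le0$. Then there are at most $9N\ln(2N)/\delta^2$ mistakes.
\end{lemma}

\begin{proof}
Consider a mistake at $\{i,j\}$. Let $B$ have ones at $(i,j)$ and $(j,i)$ and zeros elsewhere. Then $P=B^2$ is a projection, and
\[
\exp(\pm u\eta B-\eta^2P/2)=I+(e^{-\eta^2/2}\cosh\eta-1)P\pm ue^{-\eta^2/2}(\sinh\eta)B .
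\]
The coefficient of $P$ is nonpositive. By the Golden--Thompson inequality $\tr e^{X+Y}\le\tr(e^Xe^Y)$, the update changes $\tr W_++\tr W_-$ by at most
\[
2ue^{-\eta^2/2}(\sinh\eta)\,(W_+-W_-)_{ij}\le0 .
\]
The sum of the traces thus never exceeds $2N$, so $\pm\eta S-\eta^2D/2\preceq\ln(2N)I$.

After $m$ mistakes, $\tr D=2m$. Taking the trace against any correlation matrix $C$ gives
\[
\eta\,|\tr(SC)|\le\eta^2m+N\ln(2N).
\]
This applies to $J$ and, up to sign, to $\Gamma$. Each mistake adds at least $\delta$ to $\tr[S(\Gamma-\delta J/2)]$. Therefore $\eta\delta m\le\frac32[\eta^2m+N\ln(2N)]$, which is the claim.
\end{proof}

\begin{lemma}\label{fore}
For each $\rho_0\in(0,1)$ there are two forecasters whose numbers of mistakes, on the labels of any market in $\cM(\rho_0)$, are at most
\[
d_1=\frac{18N\ln(2N)}{\rho_0^{2L}}
\qquad\text{and}\qquad
d_2=\frac{36LN\ln(2N)\log_2N}{\rho_0^{2}},
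\]
respectively. The first needs only $O(N^2)$ exponentials of $N\times N$ matrices.
\end{lemma}

\begin{proof}
Every window contains one of the days $M,2M,\dots,LM$. Let $\Gamma$ be the entrywise product of $C(M),\dots,C(LM)$. It is a correlation matrix by the Schur product theorem. Its entry $\Gamma_e$ vanishes for a broken pair, and $y_e^L\Gamma_e\ge\rho_0^L$ for a conserved pair. Run two learners with $\delta=\rho_0^L$, one for the indicator of $y_e^L=1$ and one for that of $y_e^L=-1$. Declare $e$ present if either predicts $1$. A wrong forecast is a mistake of at least one learner. Lemma~\ref{learn}, applied to $\Gamma$ and $-\Gamma$, gives $d_1$.

For the second forecaster we bound the size of the set $\mathcal Y$ of label sequences that occur in $\cM(\rho_0)$. Fix a market, an index $l\le L$ and a sign. Run the learner with $\delta=\rho_0$ and $\Gamma=\pm C(lM)$. Give a pair the label $1$ if $\Gamma_e\ge\rho_0$, the label $0$ if $\Gamma_e\le0$, and the learner's own prediction otherwise. Let $E_l^\pm$ be the set of pairs labelled $1$.

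This run has at most $m_0=9N\ln(2N)/\rho_0^2$ mistakes, and it can be replayed from their positions. Hence there are at most $(n+1)^{m_0}$ possibilities for $E_l^\pm$. Since $\{e:y_e=\pm1\}=\bigcap_lE_l^\pm$, we obtain
\[
\log_2|\mathcal Y|\le2Lm_0\log_2(n+1)\le d_2 .
\]
Now use the halving rule~\cite{littlestone}. Declare a pair present if its label is nonzero in more than half of the members of $\mathcal Y$ that agree with the labels read so far. Each mistake removes at least half of these members, and the true sequence is never removed. There are therefore at most $\log_2|\mathcal Y|$ mistakes.
\end{proof}

\section{Application to large markets}

Write
\[
\sigma=\sqrt{\frac{\ln N}{M}},\qquad
\gamma=\min\Bigl(1,\frac{\ln M}{\ln N}\Bigr),\qquad
\kappa_c=2+\sqrt{2+2\gamma}.
\]
We run the guided construction with $\alpha=1/\ln N$, $\rho_0=M^{-1/2}$, and $d$ equal to the smaller of $n$ and the bound in Lemma~\ref{fore}. These choices do not require knowledge of $\rho$.

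Call a construction \emph{monotone} if, whenever it keeps a pair $e$, it also keeps every pair $f$ with $|w_f^{(k)}|>|w_e^{(k)}|$ for all $k$. Any intersection of threshold networks is monotone, even if the thresholds depend on the window, the data and the true market.

\begin{theorem}\label{main}
Let $N\to\infty$ with $M/\ln N\to\infty$ and $K=N^{o(1)}$. Fix $0<\varepsilon<1$.
\begin{enumerate}
\item[(a)] If $\rho\ge(\kappa_c+\varepsilon)\sigma$, the guided construction with the second forecaster satisfies $\Prob(\hat G=G^*)\to1$ uniformly over $\cM(\rho)$. The first, polynomial-time forecaster also suffices if $L=1$, or if $L$ is bounded and $M=N^{o(1)}$.
\item[(b)] If $\rho\le(\kappa_c-\varepsilon)\sigma$, every estimator $\hat R$ satisfies
\[
\inf_{\cM(\rho)}\Prob(\hat R\text{ is the degree ranking of }G^*)\to0 .
\]
If $M=N^{o(1)}$, the same holds for the $Q$ ranking.
\item[(c)] If $\rho\le(4-\varepsilon)\sigma$ and $M/\Delta M$ is bounded, there are markets in $\cM(\rho)$ on which every monotone construction differs from $G^*$ with probability tending to one.
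\end{enumerate}
\end{theorem}

We treat one window first, then the conserved network, and then the rankings. Part (c) is proved in the Appendix.

\subsection{Dynamic networks}

\begin{lemma}\label{tail}
For $x\ge0$ we have $\psi(x)\le(\cosh x)^{-(M-2)}$. Let $\zeta=\artanh\rho$. If $e$ is conserved and $0\le x\le\zeta$, then in each window
\[
\Prob\bigl(y_ew_e^{(k)}\le\tanh x\bigr)\le\tfrac12\psi(\zeta-x).
\]
\end{lemma}

\begin{proof}
Let $\theta=\tanh x$. In $\int_\theta^1(1-w^2)^{(M-4)/2}dw$ substitute $1-w^2=(1-\theta^2)(1-t^2)$ with $0\le t\le1$. Then $w\ge t$, so $dw\le(1-\theta^2)\,dt$. This gives $\psi(x)\le(1-\theta^2)^{(M-2)/2}$, which is the first claim.

For the second claim we may take $y_e=1$, zero means and unit variances. Let $X,Y\in\mathbb R^M$ be the two return series after subtracting their sample means. If $w_e^{(k)}\le\theta$, then $2\langle X,Y\rangle\le\theta(|X|^2+|Y|^2)$. Equivalently,
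\begin{equation}\label{amgm}
(1-\theta)|X+Y|^2\le(1+\theta)|X-Y|^2 .
\end{equation}
The vectors $(X\pm Y)/\sqrt2$ are independent and Gaussian in a space of dimension $M-1$. Their covariance eigenvalues there are at least $1+\rho$ and at most $1-\rho$, respectively. Thus the probability of \eqref{amgm} is at most
\[
\Prob\bigl[(1-\theta)(1+\rho)U\le(1+\theta)(1-\rho)V\bigr]
=\Prob\Bigl[\frac{V-U}{V+U}\ge\tanh(\zeta-x)\Bigr],
\]
where $U,V$ are independent $\chi^2_{M-1}$ variables. The last ratio has density proportional to $(1-w^2)^{(M-3)/2}$. This is the null density of Section~\ref{sn} times a decreasing function of $|w|$. Its upper tail is therefore at most $\frac12\psi(\zeta-x)$.
\end{proof}

\subsection{Conserved networks}

The following bound holds for every $N$, $M$ and $K$.

\begin{proposition}\label{finite}
Consider a market in $\cM(\rho)$ with $\zeta=\artanh\rho\ge b$. If the forecaster makes at most $d$ mistakes on its true labels, then
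\begin{equation}\label{bound}
\Prob(\hat G\ne G^*)\le2\alpha+\frac K2\bigl[n\,\psi(\zeta-a)+d\,\psi(\zeta-b)\bigr].
\end{equation}
\end{proposition}

\begin{proof}
We use the comparison familiar from successive cancellation decoding~\cite{arikan}. Consider an ideal run in which the forecaster reads the true labels. Its thresholds $t_e$ depend on the market but not on the data. If every decision of the ideal run is correct, induction along the list of pairs shows that the actual run is identical to it. It is enough to bound the errors of the ideal run.

A broken pair is uncorrelated in some window, so it is kept with probability at most $\psi(t_e)$. At most $d$ broken pairs are declared present. The broken pairs thus contribute at most $d\psi(a)+n\psi(b)=2\alpha$.

A conserved pair is mislabelled only if $y_ew_e^{(k)}\le\tanh t_e$ for some $k$. By Lemma~\ref{tail} this has probability at most $\frac K2\psi(\zeta-t_e)$. At most $d$ conserved pairs are declared absent. Summing proves \eqref{bound}.
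\end{proof}

No independence between pairs or between windows was used. The bound also explains the gain. A single threshold must lie about $b$ away from both $0$ and $\zeta$, which requires $\zeta\approx2b$. In the guided construction, only the $d$ wrongly forecast pairs face the nearer threshold, so $\zeta\approx a+b$ is enough.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
For large $N$ we have $\rho\ge\rho_0$. In each of the stated cases, Lemma~\ref{fore} gives $d\le N^{1+\gamma+o(1)}$. Since $\sigma\to0$, Lemma~\ref{tail} gives $\psi(c\sigma)\le N^{-c^2/2+o(1)}$ uniformly for bounded $c\ge0$. By \eqref{ab},
\[
a\le\bigl(\sqrt{2+2\gamma}+o(1)\bigr)\sigma,\qquad b\le(2+o(1))\sigma .
\]
As $\zeta\ge\rho$, we eventually have $\zeta-a\ge(2+\varepsilon/2)\sigma$ and $\zeta-b\ge(\sqrt{2+2\gamma}+\varepsilon/2)\sigma$. Both terms in the bracket of \eqref{bound} are then at most a fixed negative power of $N$. Since $K=N^{o(1)}$ and $\alpha\to0$, the claim follows.
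\end{proof}

\subsection{Influential stocks}\label{lower}

We now prove part (b). We draw the network at random and find many edges whose deletion makes it at least as probable given the data. A counting argument then shows that no ranking is likely to be correct.

Below, ``with high probability'' means with probability tending to one. We use Bernstein's inequality in the following form~\cite{vershynin}. Let $(X_\tau,Y_\tau)$, $\tau\le M$, be independent centred Gaussian pairs with variances $v_X$ and $v_Y$. For an absolute constant $c$ and large $N$,
\begin{equation}\label{bern}
\Prob\Bigl(\bigl|\langle X,Y\rangle-\mathbb E\langle X,Y\rangle\bigr|>c\sqrt{v_Xv_Y}\,M\sigma\Bigr)\le N^{-4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By passing to subsequences we may assume that $\gamma\to\gamma_0$. The classes $\cM(\rho)$ are nested, so we may take $\rho=\kappa\sigma$ with fixed $0<\kappa<2+\sqrt{2+2\gamma_0}$. Choose $s\in(0,1+\gamma_0)$ with $s\ne1$ and $\kappa<2+\sqrt{2s}$. Note that $s<2$, and that $s<1$ if $M=N^{o(1)}$.

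\medskip\noindent\emph{Step 1: a random market.}
Let $G$ contain each pair independently with probability $p=N^{s-2}$. Denote its law by $\pi$, its adjacency matrix by $A$ and its maximum degree by $k_{\max}$. Split the stocks into fixed sets $V_1,V_2$ with $|V_1|=\lfloor N/2\rfloor$.

Call an edge \emph{marked} if it joins $V_1$ to $V_2$ and each endpoint shares its degree with at least two other stocks. If $s<1$, require also that both endpoints have degree one. With high probability:
\begin{enumerate}
\item[(i)] $\rho\|A-pJ\|=o(1)$;
\item[(ii)] there are at least $N^s/10$ marked edges;
\item[(iii)] if $s<1$, some stock is isolated.
\end{enumerate}
To see this, note first that $k_{\max}=O(1+Np)$ with high probability. For $s>1$ this is Chernoff's bound. For $s<1$ it follows from $\Prob(k_{\max}\ge j)\le N(Np)^j$.

If $s<1$, then $\|A-pJ\|\le k_{\max}+Np=O(1)$, which gives (i). If $s>1$, the matrix Bernstein inequality~\cite{tropp} gives $\|A-pJ\|=O(\sqrt{Np\ln N})$. Since $M\ge N^\gamma$, the product in (i) is $O(N^{(s-1-\gamma)/2}\ln N)=o(1)$.

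There are $(\frac14+o(1))N^s$ edges between $V_1$ and $V_2$. At most $2(k_{\max}+1)$ stocks lie in degree classes of size one or two, and they meet $O(1+N^{2s-2})=o(N^s)$ edges. If $s<1$, the expected number of edges that touch another edge is $O(N^s\cdot Np)=o(N^s)$, and the total number of edges is $o(N)$. This gives (ii) and (iii).

Fix a deterministic rate in (i), and call $G$ \emph{typical} if (i)--(iii) hold. All estimates below are uniform over typical graphs.

To $G$ we attach the market with zero means, unit variances and correlation matrix $\Sigma=I+\rho A$ in the first window. On later days the correlation matrix is $(I+J)/2$, so those days carry no information about $G$. By (i), $\Sigma$ differs from $I+\rho pJ$ by $o(1)$ in norm. Hence $\Sigma$ is positive definite and remains so after one edge is deleted. The market belongs to $\cM(\rho)$ and has $G^*=G$. Moreover,
\begin{equation}\label{omega}
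\Omega:=\Sigma^{-1}=I-\beta J/N+E,\qquad 0\le\beta\le1,\quad\|E\|=o(1).
\end{equation}

\medskip\noindent\emph{Step 2: the evidence for one edge.}
Fix a typical $G$, and let $f_G$ be the density of the data. For $\tau\le M$ put $Y(\tau)=\Omega r(\tau)$, which has covariance $\Omega$. Write $Y_i=(Y_i(\tau))_{\tau\le M}$. For an edge $e=\{i,j\}$, let $Y_e(\tau)$ and $\Omega_e$ be the corresponding subvector and $2\times2$ block. Put
\[
F=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\rho F\Omega_e .
\]
The determinant lemma and the Woodbury identity give
\[
\ell_e:=\ln\frac{f_G}{f_{G-e}}
=\frac M2\ln\det(I-Z)+\frac\rho2\sum_{\tau\le M}Y_e(\tau)^{\mathsf T}(I-Z)^{-1}F\,Y_e(\tau).
\]
By \eqref{omega}, $\Omega_e=I+o(1)$. Therefore
\[
\mathbb E\ell_e=\frac M2\bigl[\ln\det(I-Z)+\tr\bigl((I-Z)^{-1}Z\bigr)\bigr]
=\frac M4\tr Z^2+O(M\rho^3)=\Bigl(\frac{\kappa^2}2+o(1)\Bigr)\ln N .
\]
Also $\rho(I-Z)^{-1}F=\rho F+O(\rho^2)$ and $\rho^2M\sigma=o(\ln N)$. By \eqref{bern}, with high probability all edges satisfy
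\begin{equation}\label{llr}
\ell_e=\Bigl(\frac{\kappa^2}2+o(1)\Bigr)\ln N+\rho\bigl(\langle Y_i,Y_j\rangle-M\Omega_{ij}\bigr).
\end{equation}

\medskip\noindent\emph{Step 3: many edges are doubtful.}
For $j\in V_2$ write $Y_j=\mu_j+\xi_j$, where $\mu_j(\tau)$ is the linear regression of $Y_j(\tau)$ on $(Y_i(\tau))_{i\in V_1}$. The residuals $\xi_j$ are jointly independent of $(Y_i)_{i\in V_1}$. By \eqref{omega}, $\Omega_{V_1V_1}\succeq I/3$ and $|\Omega_{V_1j}|=o(1)$. Hence $\mu_j(\tau)$ has variance $o(1)$. It follows that $\operatorname{Cov}(\xi_j(\tau),\xi_{j'}(\tau))$ is $1+o(1)$ for $j=j'$ and $o(1)$ otherwise.

For $i\in V_1$ and $j\in V_2$ we have $\mathbb E\langle Y_i,\mu_j\rangle=M\Omega_{ij}$. By \eqref{bern}, with high probability all the deviations from these means are $o(M\sigma)$. Thus for marked edges \eqref{llr} becomes
\[
\ell_e=\Bigl(\frac{\kappa^2}2+o(1)\Bigr)\ln N+\kappa\sqrt{\ln N}\,g_e,
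\qquad g_e=\frac{\langle Y_i,\xi_j\rangle}{\sqrt M}.
\]
Given $(Y_i)_{i\in V_1}$, the $g_e$ are centred and jointly Gaussian, with covariances
\[
\frac{\langle Y_i,Y_{i'}\rangle}{M}\operatorname{Cov}\bigl(\xi_j(1),\xi_{j'}(1)\bigr).
\]
By \eqref{bern} and \eqref{omega}, with high probability their variances are $1+o(1)$ and their correlations are at most some $\lambda=o(1)$.

Fix an integer $h$, and split the marked edges into $h$ groups, each of size at least a constant multiple of $N^s$. By Slepian's inequality~\cite{vershynin}, the maximum of the standardized variables $-g_e$ in a group stochastically dominates $\sqrt\lambda\,\chi+\sqrt{1-\lambda}\max_e\chi_e$, where $\chi$ and the $\chi_e$ are independent standard normal variables. With high probability each group therefore contains an edge with $g_e\le-(\sqrt{2s}-o(1))\sqrt{\ln N}$. For such an edge,
\[
\frac{\ell_e}{\ln N}\le\frac{(\kappa-\sqrt{2s})^2}{2}-s+o(1).
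\]
The limit on the right is smaller than $2-s$, because $|\kappa-\sqrt{2s}|<2$. On the other hand, $\pi(G-e)/\pi(G)=(1-p)/p=N^{2-s+o(1)}$. For large $N$ we conclude that
\begin{equation}\label{doubt}
\pi(G)f_G\le\pi(G-e)f_{G-e}.
\end{equation}
Call a marked edge \emph{doubtful} if \eqref{doubt} holds. We have shown that there are at least $h$ doubtful edges with high probability.

\medskip\noindent\emph{Step 4: counting.}
Fix the data $x$, including any auxiliary randomness of the estimator, and let $R=\hat R(x)$. Let $\mathcal G(x)$ be the set of typical graphs that have ranking $R$ and at least $h$ doubtful edges at $x$. We claim that $(G,e)\mapsto G-e$ is injective on the pairs with $G\in\mathcal G(x)$ and $e$ doubtful.

For the degree ranking, each endpoint of $e$ lies in a class of $R$ with at least three members, and one of these keeps its degree when $e$ is deleted. The endpoints are thus exactly the stocks whose degree in $G-e$ is below the largest such degree in their class. For the $Q$ ranking we have $s<1$. By (iii) and Section~\ref{cm}, the endpoints are exactly the stocks that are isolated in $G-e$ but lie outside the last class of $R$. In both cases $G-e$ and $R$ determine $e$, and hence $G$.

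Summing \eqref{doubt} now gives
\[
h\sum_{G\in\mathcal G(x)}\pi(G)f_G(x)\le\sum_H\pi(H)f_H(x),
\]
where $H$ runs over all graphs whose matrix $\Sigma$ is positive definite. The integral of the right side is at most one. With Step 3 this yields
\[
\sum_{G\text{ typical}}\pi(G)\,\Prob_G(\hat R\text{ is correct})\le\frac1h+o(1).
\]
The typical graphs have total weight $1-o(1)$, and $h$ is arbitrary. This proves (b).
\end{proof}

\section{Discussion}

Xu et al.~\cite{source} examined two changes to their construction: a different significance level, and the false discovery rate in place of the Bonferroni correction. Both give monotone constructions, as does Holm's procedure. Proposition~\ref{finite} with $d=n$ shows that the constant $4$ suffices for the Bonferroni construction, and Theorem~\ref{main}(c) shows that none of these changes can lower it. Table~\ref{tab} compares this constant with the exact limit.

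\begin{table}[h]
\centering
\caption{Asymptotic value of $\rho\sqrt{M/\ln N}$ needed to recover the conserved network in every market of $\cM(\rho)$.}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
Window width & Best monotone rule & Guided construction & Limit for all methods\\ \hline
$M=N^{o(1)}$ & $4$ & $2+\sqrt2$ & $2+\sqrt2$\\ \hline
$M=N^\gamma$, $0<\gamma<1$ & $4$ & $2+\sqrt{2+2\gamma}$ & $2+\sqrt{2+2\gamma}$\\ \hline
$M\ge N$ & $4$ & $4$ & $4$\\ \hline
\end{tabular}
\end{table}

In the first row, the required window width falls from $16\ln N/\rho^2$ to $(6+4\sqrt2)\ln N/\rho^2\approx11.66\ln N/\rho^2$. The lower bound in this row uses networks with fewer than $N$ edges. To leading order, an arbitrary dense network is therefore no harder to recover than the worst sparse one.

The construction also extends to heavy tails and volatility clustering. Suppose that $r_i(\tau)=v_i(\tau)x_i(\tau)$, where the $x(\tau)$ are independent centred Gaussian vectors with correlation matrices $C(\tau)$. The volatilities $v_i(\tau)>0$ may be arbitrary random variables. Replace the Pearson correlation by the window average of $\operatorname{sign}(r_ir_j)$, as in sign-based market graphs~\cite{bautin}, and omit the $\artanh$. The signs are independent across days and have means $\frac2\pi\arcsin C_{ij}(\tau)$. By Hoeffding's inequality, the proof of Proposition~\ref{finite} applies with $\psi(x)=2e^{-Mx^2/2}$ and $\zeta=\frac2\pi\arcsin\rho$. Exact recovery then holds for $\rho\ge(\frac\pi2\kappa_c+\varepsilon)\sigma$. We do not claim that this constant is optimal.

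Three qualifications are needed. First, the gain is asymptotic. For the $422$ stocks of~\cite{source}, the worst-case bounds of Lemma~\ref{fore} exceed $n$ whenever $\rho_0\le0.75$. They give no numerical gain on that data set, and we make no empirical claim. Second, the guarantee uses the gap between conserved and broken pairs. Without it, $\hat G$ still lies between the threshold networks at the test levels $\alpha/n$ and $\alpha/d$, but \eqref{bound} need not hold. Third, the lower bound concerns the complete ranking in the worst market. Part (a) recovers every list of top stocks, but a short list may be recoverable from less data.

\section{Conclusion}

We have found the exact correlation strength at which conserved networks, and their degree rankings, become recoverable in all markets. When $M=N^{o(1)}$, the same limit is exact for the $Q$ ranking. The limit is attained by letting a forecast of each edge choose between two Bonferroni levels. Thresholding cannot attain it when the window width is polynomially smaller than the number of stocks.

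Two questions remain open. One is whether the limit can be attained in polynomial time outside the cases listed in Theorem~\ref{main}(a), in particular for $M=N^\gamma$ with $0<\gamma<1$ and $T\ge2M$. The other is the exact limit for a list of top stocks of fixed length.

\section*{Appendix. Proof of Theorem~\ref{main}(c)}

We first record a fact about $\lfloor N/2\rfloor$ independent uniform unit vectors in dimension $q=M-O(1)$. Their inner products are pairwise independent. Each has density $c_q(1-w^2)^{(q-3)/2}$, with $c_q$ of order $\sqrt q$. Let $\mathcal I\subset[-x,x]$ be a fixed interval of positive length, with $x<2$. Each inner product lies in $\sigma\mathcal I$ with probability at least $N^{-x^2/2+o(1)}$. The expected number that do so tends to infinity. By Chebyshev's inequality, with high probability at least one does.

We may take $\rho=(4-\varepsilon)\sigma$. Divide the stocks into two independent groups of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. In the first group all correlations equal $\rho$ on every day. In the second they equal $0$ in the first window and $1/2$ afterwards. This market lies in $\cM(\rho)$, and $G^*$ is the complete graph on the first group.

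Represent the returns of the first group as $\sqrt\rho\,\phi(\tau)+\sqrt{1-\rho}\,\xi_i(\tau)$, with independent standard normal variables $\phi(\tau)$ and $\xi_i(\tau)$. Let $c_i$ be the sample correlation of stock $i$ with $\phi$ in the first window. By \eqref{bern} and the Gaussian tail bound for sample means, $c_i=\sqrt\rho+O(\sigma)$ for all $i$ with high probability.

Project the centred return series of stock $i$ orthogonally to the centred series of $\phi$, and let $u_i$ be the direction of the result. Given $\phi$, the $u_i$ are independent uniform unit vectors in dimension $M-2$, and
\[
w_{ij}^{(1)}=c_ic_j+\sqrt{(1-c_i^2)(1-c_j^2)}\,\langle u_i,u_j\rangle
=\rho+o(\sigma)+(1+o(1))\langle u_i,u_j\rangle .
\]
Take $\mathcal I=[-2+\varepsilon/8,-2+\varepsilon/4]$. With high probability we obtain a conserved pair $e$ with $0<w_e^{(1)}<(2-\varepsilon/2)\sigma$. In the second group, take $\mathcal I=[2-\varepsilon/4,2-\varepsilon/8]$. With high probability we obtain a broken pair $f$ with $w_f^{(1)}\ge(2-\varepsilon/4)\sigma$.

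Every later window contains at least $\Delta M$ days after the first window. By the same concentration bounds, with high probability all sample correlations in the first group are $O(\sigma)$ in these windows, while all those in the second group are at least $\Delta M/(2M)-O(\sigma)$. Hence $|w_f^{(k)}|>|w_e^{(k)}|$ for every $k$. A monotone construction must then omit the conserved pair $e$ or keep the broken pair $f$. \qed

\end{document}
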